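# Deciding Type Inequalities for Typed Logic Programs with Subtyping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Type inference for logic programs with parametric polymorphism and subtyping amounts to solving inequalities between types. In the subtyping order of Smaus, Fages and Deransart, constructors of different arities are comparable and need not form a lattice, and the decidability of arbitrary systems of inequalities has been open. We show that the problem is NEXPTIME-complete, and that every system has a finite, computable set of principal solutions. Decidability follows from a general theorem about finite types over partially ordered constructors with covariant and contravariant arguments. We consider four conditions on the order: there is a greatest constructor, there is a least one, no argument is lost going down, and no argument is lost going up. Any two of them guarantee that a solvable system has a solution of quadratic depth. Under any single one, solvability is undecidable. We also show that entailment is undecidable for the order of Smaus, Fages and Deransart.

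**Keywords:** typed logic programs, subtyping, type inference, principal typings, entailment

## 1 Introduction

A prescriptive type system is useful to a compiler only if the compiler can tell whether a program has a typing. Without subtyping, this is a unification problem. With subtyping, the equations become inequalities, and their difficulty depends on the order between the type constructors.

Smaus, Fages and Deransart [14] study subject reduction for a very liberal order. A constructor may lie below one of smaller arity, as in $\mathtt{List}(u)\le\mathtt{Term}$, which is what Prolog meta-predicates require. Each constructor must have a greatest constructor above it, but joins and meets need not exist. They compute principal solutions for systems of inequalities that are acyclic and left-linear. A variable that occurs twice already takes us outside this class.

**Example 1.** Let all constructors lie below $\mathtt{Term}$, let $\mathtt{Int}\le\mathtt{Real}$, and declare

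$$\mathtt{Pair}(u,v)\le\mathtt{Keyed}(u),\qquad \mathtt{Pair}(u,v)\le\mathtt{Valued}(v),$$
$$\mathtt{Same}(u)\le\mathtt{Keyed}(u),\qquad \mathtt{Same}(u)\le\mathtt{Valued}(u).$$

Suppose $\mathtt P$ expects a $\mathtt{Keyed(Int)}$ and $\mathtt Q$ expects a $\mathtt{Valued(Real)}$. In the query $\mathtt{P(x),Q(x)}$, the type of $\mathtt x$ must lie below both. There are two maximal choices, $\mathtt{Pair(Int,Real)}$ and $\mathtt{Same(Int)}$, and they are incomparable. The choice also decides what is asked of the arguments: $\mathtt{Int}$ and $\mathtt{Real}$ need a common subtype under $\mathtt{Same}$, but not under $\mathtt{Pair}$.

A solver thus has to make a choice at every node of a type. In addition, there is no evident limit on the number of nodes.

**Example 2.** The inequality $\mathtt{List}(u)\le u$ is solved by $\mathtt{Term}$, by $\mathtt{List(Term)}$, by $\mathtt{List(List(Term))}$, and so on. The occurs check of unification does not apply.

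In this paper, we determine when such systems can be solved. We allow arbitrary arities and variances, and consider four conditions on each connected component of the constructor order:

- (Top) there is a greatest constructor, whose arguments all constructors share;
- (Bot) there is a least constructor, whose arguments all constructors share;
- (Dec) no argument is lost when moving down the order;
- (Inc) no argument is lost when moving up the order.

Our main result is that **any two of these conditions make solvability decidable, in NEXPTIME, and no single one makes it decidable**. Different components may satisfy different pairs, so functions, records, variants and an arbitrary poset of base types can be mixed.

The order of [14] satisfies (Top) and (Dec). For that order we obtain three further results. Solvability is NEXPTIME-complete. Every system has a finite, computable set of principal solutions, so all typings of a clause can be described finitely. Entailment between inequalities is undecidable.

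Earlier algorithms restrict either the order or the inequalities. For structural subtyping, where comparable types have the same shape, Tiuryn [17] proved decidability and PSPACE-hardness, and Frey [5] gave a PSPACE algorithm. When the types form a lattice, there are polynomial algorithms [11, 12]. Niehren, Priesnitz and Su [10] treat a poset of constants together with a least and a greatest type. The problem for logic programs goes back to Smolka [15], and Coquery and Fages [3] solved it for quasi-lattices.

The closest work is that of Fages and Coquery [4]. They use the order of [14], note the absence of results for the general case, and assume a lattice in order to infer types. On principal typings, Beierle [1] refuted the existence claims of Hill and Topor [7], and obtained positive results for subtyping between constants only.

On the negative side, Misonizhnik and Mordvinov [9] proved solvability undecidable for nominal subtyping with variance, where a declared supertype may be a nested expression. The full first-order theory of non-structural subtyping is undecidable [16]. Entailment is PSPACE-hard [6]. Sato [13] recently showed it decidable for a single constructor between a least and a greatest type (see also [8]).

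Section 2 defines the types and the four conditions. In Sec. 3 we turn an arbitrary solution into a shallow one, and in Sec. 4 we use this to compute principal solutions. Section 5 encodes tilings and automata as inequalities. Section 6 combines these results.

## 2 The Type System

We extend the types of [14] by contravariant arguments and by comparisons between arbitrary arities.

### 2.1 Type expressions

A **signature** is a finite poset $\mathcal K$ of **constructors** with the following data. Each constructor has an arity $m$, and each of its arguments $1,\dots,m$ has a **variance**, $+$ or $-$. For each pair $K\le K'$ there is a partial injection $\iota_{K,K'}$ from the arguments of $K'$ to those of $K$, which preserves variances. If $\iota_{K,K'}(j)=i$, we call $i$ and $j$ **linked**. We require that $\iota_{K,K}$ is the identity, and that the injections compose:

> **(L)** If $K\le K'\le K''$, then an argument of $K$ is linked to an argument of $K''$ if and only if some argument of $K'$ is linked to both.

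A **type** is a finite term built from constructors and **parameters**. We write $\sigma_i$ for the $i$th argument of $\sigma$, and call its root symbol its **head**. The root has depth $0$, and the depth of a type is the greatest depth of its nodes. When we inspect heads, a parameter counts as a constant comparable only with itself.

We write $\le^+$ for $\le$ and $\le^-$ for $\ge$, and multiply signs as usual. The **subtyping order** is the least relation such that $u\le u$ for each parameter $u$, and

$$K(\sigma_1,\dots,\sigma_m)\le K'(\tau_1,\dots,\tau_{m'})$$

whenever $K\le K'$ and $\sigma_i\le^v\tau_j$ for all linked $i,j$ of variance $v$.

**Proposition 1.** The relation $\le$ is a partial order, and $\sigma\le\tau$ implies $\sigma\Theta\le\tau\Theta$ for every type substitution $\Theta$.

*Proof.* By induction on the total size of the types involved. Transitivity uses (L). ∎

### 2.2 Tame signatures

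A **component** of a signature is a connected component of its comparability graph.

**Definition 1.** A component $\mathcal C$ may satisfy the following conditions.

- **(Top)** It has a greatest constructor, each argument of which is linked to an argument of every $K\in\mathcal C$.
- **(Bot)** It has a least constructor, each argument of which is linked to an argument of every $K\in\mathcal C$.
- **(Dec)** Whenever $K\le K'$ in $\mathcal C$, every argument of $K'$ is linked to one of $K$.
- **(Inc)** Whenever $K\le K'$ in $\mathcal C$, every argument of $K$ is linked to one of $K'$.

A signature is **tame** if each component satisfies at least two of the four conditions. It is an **SFD signature** if all arguments are covariant and each component satisfies (Top) and (Dec).

The SFD signatures are exactly those of [14].

If (Top) and (Inc) hold, then all constructors of the component have the same arity, and so (Dec) holds too. Dually, (Bot) and (Dec) imply (Inc). Hence each component of a tame signature is of one of the kinds in Table 1.

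| Kind | Conditions | Uses its top | Uses its bottom |
|---|---|---|---|
| bounded | (Top), (Bot) | yes | yes |
| decreasing | (Top), (Dec) | yes | no |
| increasing | (Bot), (Inc) | no | yes |
| structural | (Dec), (Inc) | no | no |

*Table 1: The kinds of tame components.*

We fix one kind for each component, choosing "decreasing" in an SFD signature. The last two columns define what it means for a component to **use** its top or bottom. A component that does not use a bottom satisfies (Dec), and one that does not use a top satisfies (Inc).

**Example 3.** The function arrow alone is a structural component, and so is any connected poset of constants. Records over a finite set of labels form a decreasing component, whose top is the empty record. Variants form an increasing component. Any signature becomes a single bounded component when a greatest and a least constant are added.

**Proposition 2.** In a component that is not structural, the arguments can be renumbered so that, for some $c$:

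1. every constructor has arity at least $c$, and for $K\le K'$ and $j\le c$, argument $j$ of $K$ is linked to argument $j$ of $K'$;
2. the top and the bottom, where used, have arity $c$.

*Proof.* Suppose the component uses its top $T$, of arity $c$. Number the arguments of each $K$ so that argument $j\le c$ is linked to argument $j$ of $T$. Then (1) follows from (L) applied to $K\le K'\le T$. If the bottom is also used, each of its arguments is linked to one of $T$, so its arity is $c$. The increasing case is dual. ∎

We assume this numbering and call $1,\dots,c$ the **core** arguments. In a structural component, all arguments are core. In either case, linking is a bijection between the core arguments of comparable constructors.

### 2.3 Inequality systems and typed programs

**Definition 2.** A **system** $I$ is a finite set of inequalities $\sigma\le\tau$ between types. Its parameters are its **unknowns**. A **solution** is a type substitution $\Theta$ such that $\sigma\Theta\le\tau\Theta$ for each inequality of $I$.

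A set $\mathcal P$ of solutions is **principal** if for every solution $\Theta$ there are $\Theta_0\in\mathcal P$ and a type substitution $\Xi$ such that $u\Theta\le u\Theta_0\Xi$ for all unknowns $u$.

The system $I$ **entails** $\sigma\le\tau$ if $\sigma\Theta\le\tau\Theta$ for every solution $\Theta$.

A **rigid** parameter, which must not be instantiated, is treated as a new constant forming a component of its own. This preserves both tame and SFD signatures.

In a typed program, each function symbol has declared argument types and a result type, and each predicate has declared argument types. A clause or query $C$ gives rise to a system $I(C)$ as follows. Take a fresh copy of the declared type for each occurrence of a symbol, and an unknown $u^x$ for each variable $x$. The parameters in the copy for the clause head are rigid. For each argument occurrence $t$ with declared type $\tau$, add the inequality $\sigma\le\tau$. Here $\sigma$ is $u^x$ if $t$ is the variable $x$, and otherwise it is the result type of the top function symbol of $t$.

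A variable typing $U$ **types** $C$ if $I(C)$ has a solution $\Theta$ with $u^x\Theta=U(x)$ for all variables $x$ of $C$. This restates the rules of [14, Table 2].

## 3 Reducing a Solution

Throughout this section the signature is tame. We show that a solvable system has a shallow solution. We remove the parts of a solution that no expression of the system accounts for, and then bound what remains.

### 3.1 Three measures on types

An argument is **$+$-forced** if it is core or its component does not use a bottom. It is **$-$-forced** if it is core or its component does not use a top. By Table 1, if $K\le^\varepsilon K'$, then every $\varepsilon$-forced argument of $K'$ is linked to an $\varepsilon$-forced argument of $K$.

**Definition 3.** Let $\max\emptyset=0$. The **core height** and the **forced heights** of a type are

$$ch(\sigma)=1+\max\{ch(\sigma_i)\mid i\text{ core}\},$$
$$fh^\varepsilon(\sigma)=1+\max\{fh^{\varepsilon v}(\sigma_i)\mid i\ \varepsilon\text{-forced, of variance }v\}.$$

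For $\sigma\le\tau$, the **overlap** $ov(\sigma,\tau)$ is one plus the maximum, over all linked $i,j$, of $ov(\sigma_i,\tau_j)$ if they are covariant and of $ov(\tau_j,\sigma_i)$ if they are contravariant.

**Lemma 3.**

1. If $\sigma\le\tau$, then $ch(\sigma)=ch(\tau)$.
2. If $\sigma\le^\varepsilon\tau$, then $fh^\varepsilon(\sigma)\ge fh^\varepsilon(\tau)$.
3. If $\sigma'\le\sigma\le\tau\le\tau'$, then $ov(\sigma',\tau')\le ov(\sigma,\tau)$.

*Proof.* Each part is by induction on the total size. Part 1 uses the bijection between core arguments.

For part 2, each $\varepsilon$-forced argument $j$ of $\tau$, of variance $v$, is linked to an $\varepsilon$-forced argument $i$ of $\sigma$, and $\sigma_i\le^{\varepsilon v}\tau_j$.

For part 3, by (L), two linked arguments of $\sigma'$ and $\tau'$ are joined by a chain of links through arguments of $\sigma$ and $\tau$. These four arguments form an ascending or a descending chain of types, according to their variance, and the inductive hypothesis applies to that chain. ∎

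### 3.2 Frames

Fix a system $I$ with $n$ non-parameter subexpressions, and a solution $\Theta$. Let

$$W=\{s\Theta\mid s\text{ is a non-parameter subexpression of }I\},$$

so $|W|\le n$. For a type $\sigma$, let $bd^\varepsilon(\sigma)=\{\nu\in W\mid\sigma\le^\varepsilon\nu\}$. These are the upper and the lower bounds of $\sigma$ in $W$.

We pass sets of bounds from a type to its arguments. Such pairs of sets are familiar from the construction of solutions over lattices [11]. Here there are no joins or meets to take, so we let the given solution supply the constructors.

**Definition 4.** A **frame** for $\sigma$ is a pair $\Phi=(\Phi^+,\Phi^-)$ with $\Phi^\varepsilon\subseteq bd^\varepsilon(\sigma)$. For an argument $i$ of $\sigma$, of variance $v$, define $\Phi_i$ by

$$\Phi_i^{\varepsilon v}=\bigcup\{\,bd^{\varepsilon v}(\nu_j)\mid \nu\in\Phi^\varepsilon,\ \text{argument }j\text{ of }\nu\text{ is linked to }i\,\}.$$

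Since $\sigma_i\le^{\varepsilon v}\nu_j$ in this union, $\Phi_i$ is a frame for $\sigma_i$.

**Definition 5.** Let $\Phi$ be a frame for $\sigma$, and let $K$ be the head of $\sigma$. The head of the **reduct** $red(\sigma,\Phi)$ is

1. the bottom of the component of $K$, if the bottom is used and $\Phi^-=\emptyset$;
2. otherwise the top, if the top is used and $\Phi^+=\emptyset$;
3. otherwise $K$.

Its $i$th argument is $red(\sigma_i,\Phi_i)$. In cases 1 and 2, only the core arguments are thus retained.

We write $\hat\sigma$ for the reduct of $\sigma$ in the frame $(bd^+(\sigma),bd^-(\sigma))$, and define $\hat\Theta$ by $u\hat\Theta=\widehat{u\Theta}$ for each unknown $u$.

**Example 4.** The system $\{\mathtt{List}(u)\le u,\ u\le\mathtt{List}(v)\}$ is solved by $u=\mathtt{List(List(List(Term)))}$ and $v=\mathtt{Term}$. The root of $u\Theta$ has the upper bound $\mathtt{List(Term)}\in W$, so its head is kept. Its argument inherits no upper bound. Hence $u\hat\Theta=\mathtt{List(Term)}$.

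**Lemma 4.** Let $\sigma\le\tau$, and let $\Phi$ and $\Psi$ be frames for $\sigma$ and $\tau$ with $\Phi^-\subseteq\Psi^-$ and $\Phi^+\supseteq\Psi^+$. Then $red(\sigma,\Phi)\le red(\tau,\Psi)$.

*Proof.* We use induction on the total size of $\sigma$ and $\tau$.

First consider the heads. If case 1 of Def. 5 applies to $\sigma$, the new heads are in the right order. If it does not, then it does not apply to $\tau$ either, since $\Phi^-\subseteq\Psi^-$. If case 2 then applies to $\sigma$, it applies to $\tau$, since $\Psi^+\subseteq\Phi^+$. Otherwise $\sigma$ keeps its head, which lies below both the head of $\tau$ and the top, if there is one.

Now let $i$ and $i'$ be linked arguments of the two new heads, of variance $v$. They are also linked arguments of the old heads. This is trivial if both heads are kept, and otherwise $i=i'$ is a core argument. So $\sigma_i\le^v\tau_{i'}$.

If $\nu\in\Phi^-$ has an argument $j$ linked to $i$, then $\nu\in\Psi^-$, and $j$ is linked to $i'$ by (L). Hence $\Phi_i^{-v}\subseteq\Psi_{i'}^{-v}$. In the same way, $\Psi_{i'}^{v}\subseteq\Phi_i^{v}$. These are the hypotheses of the lemma for $\sigma_i\le\tau_{i'}$ when $v=+$, and for $\tau_{i'}\le\sigma_i$ when $v=-$. Therefore $red(\sigma_i,\Phi_i)\le^v red(\tau_{i'},\Psi_{i'})$. ∎

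**Lemma 5.** $\hat\Theta$ is a solution of $I$.

*Proof.* By Lemma 4, $\sigma\le\tau$ implies $\hat\sigma\le\hat\tau$.

Let $\sigma=K(\sigma_1,\dots,\sigma_m)\in W$, and let $\Phi=(bd^+(\sigma),bd^-(\sigma))$. Both sets contain $\sigma$, so the head is kept. Taking $\nu=\sigma$ in Def. 4 shows that $\Phi_i^\varepsilon=bd^\varepsilon(\sigma_i)$ for both signs. Thus $\hat\sigma=K(\hat\sigma_1,\dots,\hat\sigma_m)$.

By induction, $s\hat\Theta=\widehat{s\Theta}$ for every subexpression $s$ of $I$. So every inequality of $I$ is preserved. ∎

### 3.3 Bounding the depth

Each node of $\hat\sigma$ is computed from a subexpression of $\sigma$ and a frame. The next lemma is the key step. It says that frames soon run out. Put $N=n^2+2n$.

**Lemma 6.** At every node of $\hat\sigma$ of depth at least $N$, both sets of the frame are empty.

*Proof.* Consider a path in $\hat\sigma$ from the root to depth $d$. Let $\sigma^{(k)}$ and $\Phi^{(k)}$ be the subexpression and the frame at depth $k$. Let $i_k$ be the argument taken there, and $v_k$ its variance. Assume that $\Phi^{(d)}$ has a member. We show that $d+1\le N$.

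By Def. 4, any member of a frame on the path can be traced back to the root. This gives a **thread** of types $\nu^{(k)}$ and signs $\varepsilon_k$ with $\varepsilon_{k+1}=\varepsilon_kv_k$. The type $\nu^{(k)}$ belongs to the $\varepsilon_k$-set of $\Phi^{(k)}$, and it has an argument $j_k$ linked to $i_k$ such that

$$\nu^{(k)}_{j_k}\le^{\varepsilon_{k+1}}\nu^{(k+1)}.\tag{1}$$

In particular, the depths at which both sets of the frame are non-empty form an initial segment $0,\dots,e-1$ of the path, possibly empty.

*We have $e\le n^2$.* If $e>0$, trace back a lower and an upper bound from depth $e-1$. The two threads have opposite signs at every depth. So they give pairs $\lambda^{(k)}\le\sigma^{(k)}\le\mu^{(k)}$ with $\lambda^{(k)},\mu^{(k)}\in W$.

For $k<e-1$, let $j$ and $j'$ be the arguments of $\lambda^{(k)}$ and $\mu^{(k)}$ linked to $i_k$. By (L) they are linked to each other. By (1), according to the variance $v_k$,

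$$\lambda^{(k+1)}\le\lambda^{(k)}_j\le\mu^{(k)}_{j'}\le\mu^{(k+1)}\qquad\text{or}\qquad\lambda^{(k+1)}\le\mu^{(k)}_{j'}\le\lambda^{(k)}_j\le\mu^{(k+1)}.$$

In both cases Lemma 3(3) gives $ov(\lambda^{(k+1)},\mu^{(k+1)})<ov(\lambda^{(k)},\mu^{(k)})$. So the $e$ pairs are distinct.

*We have $d+1-e\le2n$.* Take a thread ending at depth $d$, and let $e\le k<d$. The set of $\Phi^{(k)}$ with sign $-\varepsilon_k$ is empty. We claim that $j_k$ is $\varepsilon_k$-forced.

Suppose $\varepsilon_k=+$. If the component does not use a bottom, all its arguments are $+$-forced. If it does, case 1 of Def. 5 applies at depth $k$. Then $i_k$ is core, and hence so is $j_k$. For $\varepsilon_k=-$ the argument is the same, with the top and case 2.

By the claim, (1) and Lemma 3(2),

$$fh^{\varepsilon_k}(\nu^{(k)})>fh^{\varepsilon_{k+1}}(\nu^{(k)}_{j_k})\ge fh^{\varepsilon_{k+1}}(\nu^{(k+1)}).$$

So the pairs $(\nu^{(k)},\varepsilon_k)$ for $e\le k\le d$ are distinct, and there are at most $2n$ of them. Adding the two bounds gives $d+1\le N$. ∎

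Below depth $N$, the types may still be deep, but they have only core arguments. A second transformation deals with these.

**Proposition 7.** Over a tame signature, a solvable system with $n$ non-parameter subexpressions has a solution whose types have depth at most $n^2+3n$.

*Proof.* Let $\hat\Theta$ be as above. By Lemma 6, a node of $u\hat\Theta$ at depth at least $N$ carries a used top, a used bottom, or a constructor of a structural component. All its arguments are therefore core.

Let $Z$ be the set of numbers $ch(s\hat\Theta)$, where $s$ ranges over the non-parameter subexpressions of $I$. Take a fresh parameter $\star$. For a type $\sigma$ with head $K$ and $m$ arguments, define

$$cut(\sigma)=\begin{cases}K(cut(\sigma_1),\dots,cut(\sigma_m))&\text{if }ch(\sigma)\in Z,\\ \star&\text{otherwise.}\end{cases}$$

By Lemma 3(1) and induction, $\sigma\le\tau$ implies $cut(\sigma)\le cut(\tau)$. By the choice of $Z$, the map $cut$ commutes with the head of every $s\hat\Theta$. As in Lemma 5, it follows that $u\mapsto cut(u\hat\Theta)$ is a solution.

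From depth $N$ on, the core height strictly decreases along every path of $u\hat\Theta$. Since $|Z|\le n$, at most $n$ consecutive nodes there escape the cut. So the depth is at most $N+n$. ∎

## 4 Computing Principal Solutions

In this section the signature is an SFD signature. The reduct then only moves upwards, which lets us describe all solutions.

Let $Max(u)=u$ for a parameter $u$, and let

$$Max(K(\sigma_1,\dots,\sigma_m))=T(Max(\sigma_1),\dots,Max(\sigma_c)),$$

where $T$ is the top above $K$ and has arity $c$. A type is **maximal** if $\sigma=Max(\sigma)$. The following facts, essentially from [14], hold by structural induction.

- We have $\sigma\le Max(\sigma)$, and $\sigma\le\tau$ implies $Max(\sigma)=Max(\tau)$. In particular, a maximal type has no proper supertype.
- If $\Xi$ maps parameters to maximal types, then $Max(\sigma\Xi)=Max(\sigma)\Xi$.

**Definition 6.** Given a system $I$, with $N$ as in Sec. 3.3, the **solving algorithm** has three steps.

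1. Choose a substitution $\Gamma$ that maps each unknown to a type of depth at most $N$, such that all parameter occurrences in these types are fresh and distinct.
2. Turn $I\Gamma$ into a set of equations by the rules below, where $v$ is a parameter and $\tau$ in rule (c) is not.
   - (a) Replace $K(\sigma_1,\dots,\sigma_m)\le K'(\tau_1,\dots,\tau_{m'})$ by the inequalities $\sigma_i\le\tau_j$ for linked $i,j$ if $K\le K'$. Fail if $K\not\le K'$.
   - (b) Replace $\sigma\le v$ by $v=Max(\sigma)$.
   - (c) Replace $v\le\tau$ by $v=\tau$.
3. Compute a most general unifier $\Delta$ of the equations and return $\Gamma\Delta$. Fail if there is none.

Up to renaming there are finitely many choices of $\Gamma$, and each run terminates.

**Theorem 8 (Principal solutions).** Over an SFD signature, the results of the solving algorithm form a finite principal set of solutions of $I$.

*Proof.* Suppose a run returns $\Gamma\Delta$. If $\Delta$ satisfies the result of a rule, it satisfies the replaced inequality. This is clear for (a) and (c). For (b), we have $\sigma\Delta\le Max(\sigma)\Delta=v\Delta$ by Prop. 1. So $\Gamma\Delta$ is a solution.

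Now let $\Theta$ be any solution. No bottom is used and all arguments are covariant, so $\sigma\le red(\sigma,\Phi)$ by induction. Hence $u\Theta\le u\hat\Theta$ for all unknowns $u$. In the empty frame, the reduct of $\sigma$ is $Max(\sigma)$. By Lemma 6, all subexpressions of $u\hat\Theta$ at depth $N$ are thus maximal.

Replace these subexpressions, and all parameter occurrences at smaller depths, by distinct fresh parameters. This gives a choice of $\Gamma$, and a substitution $\Xi$ into maximal types, with $u\Gamma\Xi=u\hat\Theta$. By Lemma 5, $\Xi$ solves $I\Gamma$.

Each rule keeps $\Xi$ a solution. For (a), this is the definition of $\le$, which also shows that the rule does not fail. For (b), $\sigma\Xi\le v\Xi$ with $v\Xi$ maximal gives

$$v\Xi=Max(\sigma\Xi)=Max(\sigma)\Xi.$$

For (c), $v\Xi\le\tau\Xi$ with $v\Xi$ maximal gives $v\Xi=\tau\Xi$.

So $\Xi$ unifies the equations. Therefore $\Delta$ exists, and $\Xi$ is an instance $\Delta\Xi'$ of it. We conclude that $u\Theta\le u\Gamma\Delta\Xi'$ for all unknowns $u$. ∎

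**Corollary 9.** Over an SFD signature, one can compute for each clause or query $C$ finitely many variable typings $U_1,\dots,U_k$, with $k\ge0$, that have the following property. A variable typing $U$ types $C$ if and only if, for some $i$ and some type substitution $\Xi$, we have $U(x)\le U_i(x)\Xi$ for all variables $x$ of $C$.

*Proof.* Take $U_i(x)=u^x\Theta_i$ for a finite principal set $\{\Theta_1,\dots,\Theta_k\}$ of $I(C)$. Theorem 8 gives "only if". For "if", instances of solutions are solutions. Moreover, $u^x$ occurs in $I(C)$ only as an entire left-hand side, so its value may be lowered. ∎

Example 1 shows that more than one typing can be needed.

## 5 Encoding Computations in Inequalities

Both encodings in this section rest on the effect seen in Ex. 1: the constructor of a common subtype decides which arguments are compared. All arguments are covariant. Each constructor order is the reflexive and transitive closure of the relations listed.

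### 5.1 Tilings

There is a fixed finite set $D$, with relations $H,V\subseteq D^2$, for which the following problem is NEXPTIME-hard ([2, Sec. 6.1], in the form given in [18]). The input is a sequence $d_0,\dots,d_{k-1}\in D$. With $\ell=k+1$, the question is whether there is a map $t:(\mathbb Z/2^\ell)^2\to D$ such that

$$(t(i,j),t(i+1,j))\in H,\qquad (t(i,j),t(i,j+1))\in V$$

for all $i,j$, and $t(i,0)=d_i$ for $i<k$.

**Proposition 10.** There is an SFD signature over which solvability is NEXPTIME-hard.

*Proof.* Let $E$ be equality on $D$, and let $R$ range over $E,H,V$. The signature has a greatest constant $\mathtt{Term}$, and binary constructors with

$$\mathtt{Keep}(u,v)\le A(u,v),\qquad\mathtt{Keep}(u,v)\le B(u,v),$$
$$\mathtt{Swap}(u,v)\le A(u,v),\qquad\mathtt{Swap}(u,v)\le B(v,u).$$

It also has the following constants, for $d\in D$ and $(d,e)\in R$ respectively:

$$a_d\le A',A'',\qquad b_d\le B',B'',\qquad c^R_{de}\le a_d,\ b_e,\ C_R.$$

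Pairs of upper bounds such as $A',A''$ force a choice, as in the crowns of Tiuryn [17].

We identify a cell $(i,j)$ with a leaf of the full binary tree of depth $2\ell$. The path spells $i$ and then $j$, each with the least significant bit first, and bit $0$ selects the first argument. For a binary constructor $F$, let $F^{[j]}(\rho)$ be the full $F$-tree of depth $j$ with $\rho$ at every leaf. Define

$$inc_0(\rho)=\rho,\qquad inc_{j+1}(\rho)=\mathtt{Swap}(\mathtt{Keep}^{[j]}(\rho),inc_j(\rho)),$$

and the three patterns

$$\pi_E=\mathtt{Keep}^{[2\ell]}(C_E),\qquad\pi_H=inc_\ell(\mathtt{Keep}^{[\ell]}(C_H)),\qquad\pi_V=\mathtt{Keep}^{[\ell]}(inc_\ell(C_V)).$$

For a cell $p=(i,j)$, let $s_E(p)=p$, $s_H(p)=(i+1,j)$ and $s_V(p)=(i,j+1)$. The pattern $inc_\ell$ flips exactly the bits that change when $1$ is added. This gives:

> $(*)$ Let $\zeta$ have the inner nodes of $\pi_R$. Comparing $\zeta$ with a full $A$-tree of depth $2\ell$ compares leaf $p$ with leaf $p$. Comparing it with a full $B$-tree compares leaf $p$ with leaf $s_R(p)$.

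Let $\tau_i$ be the type with $A$ along the path to $(i,0)$, with $a_{d_i}$ at its end, and with $\mathtt{Term}$ at all other arguments. The system is

$$x\le A^{[2\ell]}(A'),\quad x\le A^{[2\ell]}(A''),\quad y\le B^{[2\ell]}(B'),\quad y\le B^{[2\ell]}(B''),$$
$$x\le\tau_i\quad(i<k),\qquad z_R\le x,\quad z_R\le y,\quad z_R\le\pi_R\quad(R=E,H,V).$$

It has polynomial size once each repeated subexpression $\sigma$ is named by an unknown $u$ with $u\le\sigma$ and $\sigma\le u$.

Given a tiling $t$, let $x$ and $y$ be the full $A$-tree and $B$-tree with $a_{t(p)}$ and $b_{t(p)}$ at leaf $p$. Let $z_R$ be $\pi_R$ with $c^R_{t(p)\,t(s_R(p))}$ at leaf $p$. By $(*)$, this is a solution.

Conversely, consider a solution. A constant below $A'$ and $A''$ lies below exactly one $a_d$. By induction on the depth, $x$ therefore lies below a full $A$-tree with leaves $a_{t(p)}$, for some map $t$. The inequalities $x\le\tau_i$ give $t(i,0)=d_i$. Likewise, $y$ lies below a full $B$-tree with leaves $b_{t'(p)}$.

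Since $\mathtt{Keep}$ and $\mathtt{Swap}$ are minimal, $z_R$ has the inner nodes of $\pi_R$. By $(*)$, its leaf $p$ lies below $C_R$, $a_{t(p)}$ and $b_{t'(s_R(p))}$. Hence $(t(p),t'(s_R(p)))\in R$. For $R=E$ this says $t=t'$. For $R=H,V$ it then says that $t$ is a tiling. ∎

### 5.2 Automata

Let $\Sigma$ be an alphabet in which some letters are **markers**, and let $\sim$ be a reflexive and symmetric relation on $\Sigma$. A word $w=w_1\dots w_r$ with its first marker at position $p$ is **coherent** if $w_i\sim w_{i+p}$ whenever $i+p\le r$. A word without markers is also coherent.

Our automata are finite and deterministic, with partial transition functions. An automaton is **proper** if every accepted word contains a marker, and no word on which it has a run contains adjacent letters related by $\sim$.

**Lemma 11.** For a suitable fixed $\Sigma$, set of markers and $\sim$, it is undecidable whether a proper automaton accepts a coherent word.

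*Proof.* A letter is a triple $(c,q,s)$ with $c\in\{0,1\}^2\cup\{\#\}$, $q\in\mathbb Z/3$ and $s\in\mathbb Z/2$. It is a marker if $c=\#$. Write $(c,q,s)\to(c',q+1,s')$ if either $c=c'=\#$, or both are pairs and the second bit of $c$ equals the first bit of $c'$. Let $\sim$ be the reflexive and symmetric closure of $\to$.

Given a Turing machine and an input, code the tape cells, including the head and state, by bit blocks of a fixed length. Consider the non-empty sequences of rows, each ended by a marker, such that:

- $q$ counts the preceding markers modulo $3$, and $s$ alternates;
- the two tracks of each row code a configuration and its successor;
- the first track of the first row is the initial configuration, padded with blanks;
- the second track of the last row is accepting.

This language is regular. Take an automaton for it and remove the useless states. It is proper: adjacent letters in a row are distinct and have the same $q$, and a marker is never followed by a marker.

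Let $w$ be accepted and coherent. We show by induction that its markers are at the multiples of $p$. If this holds before position $i+p$, then $q$ is greater by one at $i+p$ than at $i$. So $w_i\sim w_{i+p}$ means $w_i\to w_{i+p}$, and $w_{i+p}$ is a marker exactly when $w_i$ is. Thus all rows have the same length, and the second track of each is the first track of the next. So $w$ codes an accepting computation. Conversely, an accepting computation on a sufficiently long tape gives such a word. ∎

**Definition 7.** The signature $\mathcal K_0$ has:

- constants $\mathtt{End}$ and $\mathtt{Stop}$, and a unary constructor $K_a$ for each $a\in\Sigma$;
- for $a\sim b$, a unary $P_{ab}$ below $K_a$, $K_b$ and $\mathtt{End}$;
- a unary $\mathtt{Low}$ below every $K_a$;
- unary $S_1$ and $S_2$ below every $P_{ab}$, with $S_1$ also below $\mathtt{Low}$;
- for each $X\subseteq\Sigma\cup\{\mathtt{End}\}$, a constructor $\mathtt{Read}_X$ with one argument for each letter. It lies below $\mathtt{Stop}$, below $\mathtt{End}$ if $\mathtt{End}\in X$, and below $K_a$ for each letter $a\in X$, with argument $a$ linked.

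Comparable unary constructors have their arguments linked. We obtain $\mathcal K_\bot$ by adding a least constant, and $\mathcal K_\top$ by adding a greatest constant $\mathtt{Term}$.

Condition (L) holds in all three. The signature $\mathcal K_0$ satisfies (Dec), $\mathcal K_\bot$ satisfies (Bot), and $\mathcal K_\top$ is an SFD signature. We write $K_w(\sigma)$ for $K_{w_1}(\cdots K_{w_r}(\sigma)\cdots)$.

We describe an automaton by recursive inequalities, an idea used by Henglein and Rehof [6]. Let $\mathcal A$ be proper, with initial state $q_0$ and transition function $\delta$. Let $X(q)$ consist of the letters on which $q$ has a transition, together with $\mathtt{End}$ if $q$ is accepting. The system $I(\mathcal A)$ is

$$S_i(s_i)\le s_i,\qquad s_i\le y,\qquad s_i\le z\qquad(i=1,2),\tag{2}$$
$$\mathtt{Read}_{X(q)}\big((y_{\delta(q,a)})_{a\in\Sigma}\big)\le y_q\quad\text{for each state }q,\qquad y_{q_0}\le y,\tag{3}$$
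$$\mathtt{Read}_{\Sigma\cup\{\mathtt{End}\}}\big((m_a)_{a\in\Sigma}\big)\le m,\qquad m\le y,\qquad z\le y.\tag{4}$$

In (3), an undefined transition gives the argument $\mathtt{Stop}$. In (4), $m_a$ stands for $z$ if $a$ is a marker, and for $m$ otherwise. Below we use the same names for unknowns and their values.

**Lemma 12.** In every solution of $I(\mathcal A)$ over $\mathcal K_0$, $\mathcal K_\bot$ or $\mathcal K_\top$, we have $y=K_w(\mathtt{End})$ or $y=K_w(\mathtt{Term})$, where $w$ is coherent and $\mathcal A$ has a run on $w$. In the first case the run is accepting.

*Proof.* Suppose that $y=K_\beta(y')$, that $\mathcal A$ reaches $q$ on $\beta$, and that $s_1\le y'$ and $y_q\le y'$. This holds for the empty word $\beta$. By (2) and (3), the head of $y'$ lies above both $S_1$ and $\mathtt{Read}_{X(q)}$. So it is $\mathtt{Term}$, or $\mathtt{End}$ with $q$ accepting, or $K_a$ with $a\in X(q)$. In the last case, $s_1$ and $y_{\delta(q,a)}$ lie below the argument of $y'$, so the assumptions hold for $\beta a$. As $y$ is finite, it has the stated form.

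Suppose $w$ has its first marker at $p$. Following (4) down $y$ in the same way shows that $z$ lies below the subexpression of $y$ at depth $p$. It also lies below $y$.

By induction on $i$, for $i+p\le|w|$, the subexpression of $z$ at depth $i-1$ lies above $s_1$ and $s_2$, and its head lies below $K_{w_i}$ and $K_{w_{i+p}}$. Since this head lies above both $S_1$ and $S_2$, it is some $P_{ab}$ or $K_a$. It is thus unary, so the induction continues, and $w_i\sim w_{i+p}$. ∎

**Lemma 13.** If $\mathcal A$ accepts a coherent word $w$, then $I(\mathcal A)$ has a solution over $\mathcal K_0$ with $y=K_w(\mathtt{End})$ and $s_1=S_1^{|w|+2}(\mathtt{End})$.

*Proof.* Let $r=|w|$ and $h=r+2$, and let $p$ be the position of the first marker. Put

$$s_i=S_i^h(\mathtt{End}),\qquad z=Q_1(\cdots Q_r(\mathtt{End})\cdots),$$

where $Q_i=P_{w_iw_{i+p}}$ if $i+p\le r$, and $Q_i=P_{w_iw_i}$ otherwise. The $S_i$ and $P_{ab}$ lie below $\mathtt{End}$. Hence (2) holds, and $z$ lies below both $y$ and $K_{w_{p+1}\dots w_r}(\mathtt{End})$.

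Let $y_q^0=m^0=\mathtt{Stop}$. Obtain $y_q^{j+1}$ and $m^{j+1}$ by substituting the values of stage $j$, and the above $z$, in the $\mathtt{Read}$ expressions of (3) and (4). By induction, $y_q^{j+1}\le y_q^j$ and $m^{j+1}\le m^j$. So $y_q=y_q^h$ and $m=m^h$ satisfy the recursive inequalities.

The comparison of $y_{q_0}$ with $y$ follows the run on $w$. It ends with $y_q^2\le\mathtt{End}$ for an accepting $q$, which holds. The comparison of $m$ with $y$ ends after $p$ letters with $z\le K_{w_{p+1}\dots w_r}(\mathtt{End})$, which also holds. ∎

## 6 The Border of Decidability

The main result follows by combining Secs. 3 and 5.

**Theorem 14 (Two conditions out of four).**

1. Solvability of systems over tame signatures is NEXPTIME-complete. The upper bound holds with the signature as part of the input. The lower bound holds for a fixed SFD signature.
2. For each of (Top), (Bot), (Dec) and (Inc), there is a fixed covariant signature satisfying it over which solvability is undecidable.

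*Proof.* For part 1, a solvable system has a solution of depth at most $n^2+3n$ by Prop. 7. By Prop. 1, we may assume that a single parameter occurs in its types. Such a solution has exponential size. It can be guessed, and then checked in time polynomial in its size and that of the input. Hardness is Prop. 10.

For part 2, note that $\mathcal K_0$ and $\mathcal K_\bot$ do not contain $\mathtt{Term}$. By Lemmas 12 and 13, $I(\mathcal A)$ is solvable over either of them exactly when $\mathcal A$ accepts a coherent word. This is undecidable by Lemma 11, which settles (Dec) and (Bot).

Reversing the constructor order, with the same links, reverses the order on types. It also exchanges (Dec) with (Inc), and (Bot) with (Top). So the reversed systems settle the other two conditions. ∎

Over $\mathcal K_\top$, the system $I(\mathcal A)$ can be solved with $y=\mathtt{Term}$. But whether $y$ can end in $\mathtt{End}$ is expressible as an entailment.

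**Theorem 15 (Entailment).** Over the SFD signature $\mathcal K_\top$, it is undecidable whether a system entails an inequality between two unknowns.

*Proof.* Add to $I(\mathcal A)$ the inequalities

$$s_1\le x,\qquad x\le\mathtt{Low}(y),\qquad x\le\mathtt{Low}(\mathtt{Low}(y)).$$

We show that the result entails $x\le y$ if and only if $\mathcal A$ accepts no coherent word.

Suppose $\mathcal A$ accepts a coherent word $w$. Extend the solution of Lemma 13 by $x=\mathtt{Low}^{|w|+1}(S_1(\mathtt{End}))$. The three new inequalities hold. But $x\not\le y$, because at depth $|w|$ we have $\mathtt{Low}\not\le\mathtt{End}$.

Suppose it accepts none, and take any solution. By Lemma 12, $y=K_w(\mathtt{Term})$, where $\mathcal A$ has a run on $w$. We show by induction on $i<|w|$ that the head of $x$ at depth $i$ is $S_1$ or $\mathtt{Low}$.

This head lies above $S_1$, by (2) and $s_1\le x$. For $i\le1$, it lies below $\mathtt{Low}$. For $i\ge2$, it lies below $K_{w_{i-1}}$ and $K_{w_i}$. Since $\mathcal A$ is proper, $w_{i-1}\not\sim w_i$, which excludes every $P_{ab}$ and $K_a$. In both cases only $S_1$ and $\mathtt{Low}$ remain.

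Both of these are unary and lie below every $K_a$. Hence $x\le K_w(\mathtt{Term})=y$. ∎

**Corollary 16.** Over a tame signature, it is decidable in NEXPTIME whether a clause or query $C$ has a variable typing.

*Proof.* Apply Theorem 14(1) to $I(C)$. ∎

**Example 5.** For the query of Ex. 1, Corollary 9 gives a finite description of all typings: the type of $\mathtt x$ must lie below $\mathtt{Pair(Int,Real)}$ or below $\mathtt{Same(Int)}$. No completion of the declared order to a lattice is needed.

## 7 Discussion

We have shown that the subtyping order of [14] supports complete type inference as it stands. The lattice assumption of [4] buys efficiency, but it is not needed for decidability. Single principal typings need not exist, and Corollary 9 gives their replacement.

Smaus, Fages and Deransart defend their restriction on arities on the ground that it gives every type a greatest supertype. Theorem 14 supplies a stronger reason. With a greatest constructor but arbitrary arities, solvability is undecidable, and it is also undecidable with their arity restriction but without greatest constructors. A designer who wants both $\mathtt{Emptylist}\le\mathtt{List}(u)$ and $\mathtt{List}(u)\le\mathtt{Term}$ can regain decidability by adding a least type.

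Our results concern finding typings and leave the subject reduction theorem of [14] unchanged. They apply to any type system whose typability problem reduces to inequalities between finite types. By Ex. 3, this includes orders that combine functions, records, variants and arbitrarily ordered base types. Theorem 15, on the other hand, limits the simplification of inferred constraints: no algorithm can recognise all redundant inequalities, even for one fixed SFD signature.

Theorem 14 classifies the classes of signatures defined by the four conditions. It does not classify individual signatures, and some that are not tame have a decidable solvability problem, for example among the quasi-lattices of [3]. Nor is the NEXPTIME bound tight for every subclass, as far as is known: structural subtyping is in PSPACE [5].

Three questions remain. Our lower bounds use links that cannot be described by giving the arguments global names, so the complexity may be lower when they can. The systems $I(C)$ have a special form, and we have not determined the exact complexity of typability. Finally, Lemma 6 relies on the finiteness of types, so recursive types need a different argument.

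## References

[1] C. Beierle. Type inferencing for polymorphic order-sorted logic programs. *ICLP*, 1995.

[2] E. Börger, E. Grädel and Y. Gurevich. *The Classical Decision Problem*. Springer, 1997.

[3] E. Coquery and F. Fages. Subtyping constraints in quasi-lattices. *FSTTCS*, 2003.

[4] F. Fages and E. Coquery. Typing constraint logic programs. *Theory and Practice of Logic Programming* 1(6), 2001. arXiv:cs/0405100.

[5] A. Frey. Satisfying subtype inequalities in polynomial space. *SAS*, 1997.

[6] F. Henglein and J. Rehof. Constraint automata and the complexity of recursive subtype entailment. *ICALP*, 1998.

[7] P. M. Hill and R. W. Topor. A semantics for typed logic programs. In *Types in Logic Programming*, MIT Press, 1992.

[8] T. Kazana. Universality of unrestricted cap set expressions. arXiv:2612.07102, 2026.

[9] A. Misonizhnik and D. Mordvinov. On satisfiability of nominal subtyping with variance. *ECOOP*, 2019.

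[10] J. Niehren, T. Priesnitz and Z. Su. Complexity of subtype satisfiability over posets. *ESOP*, 2005.

[11] J. Palsberg, M. Wand and P. O'Keefe. Type inference with non-structural subtyping. *Formal Aspects of Computing* 9, 1997.

[12] F. Pottier. A versatile constraint-based type inference system. *Nordic Journal of Computing* 7(4), 2000.

[13] R. Sato. Decidability of non-structural subtype entailment for a single constructor. Preprint, November 2026. Cited after [8].

[14] J.-G. Smaus, F. Fages and P. Deransart. Using modes to ensure subject reduction for typed logic programs with subtyping. *FSTTCS*, 2000. Full version: INRIA Research Report 4020, arXiv:cs/0010029.

[15] G. Smolka. *Logic Programming over Polymorphically Order-Sorted Types*. PhD thesis, Universität Kaiserslautern, 1989.

[16] Z. Su, A. Aiken, J. Niehren, T. Priesnitz and R. Treinen. The first-order theory of subtyping constraints. *POPL*, 2002.

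[17] J. Tiuryn. Subtype inequalities. *LICS*, 1992.

[18] S. Tobies. The complexity of reasoning with cardinality restrictions and nominals in expressive description logics. *Journal of Artificial Intelligence Research* 12, 2000.
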